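\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dz}[1]{\left\|#1\right\|_{\mathbb{Z}}}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\tr}{tr}

\title{Graph energy and the distance to perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph with energy $\E(G)$ and independence number $\alpha(G)$. Fajtlowicz's conjecture $\frac12\E(G)\ge n-\alpha(G)$ was recently proved by Kumar and Pragada. We strengthen it by showing that, for an absolute constant $c>0$,
\[
\frac12\E(G)\ge n-\alpha(G)+c\,\psi(G).
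\]
Here $\psi(G)$ is the least number of vertices whose deletion leaves a blow-up of a graph made of disjoint cliques and a matching. Such graphs are perfect, so in particular
\[
\frac12\E(G)\ge n-\alpha(G)+c\left(\chi(\overline G)-\alpha(G)\right).
\]
The linear dependence on $\psi(G)$ is best possible, and no smaller hereditary class can be used in its definition. For graphs of bounded clique number, we also obtain linear stability with respect to the graphs that attain equality in the conjecture.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ vertices, adjacency matrix $A$ and eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Following Gutman \cite{Gutman}, its \emph{energy} is
\[
\E(G)=\sum_{i=1}^n|\lambda_i|=2\sum_{\lambda_i>0}\lambda_i .
\]
We write $\alpha$, $\omega$ and $\chi$ for the independence, clique and chromatic numbers.

In the 1980s Fajtlowicz conjectured that $\frac12\E(G)\ge n-\alpha(G)$, see \cite{AH}. Hoffman \cite{Hoffman} had proved this with the clique cover number $\chi(\overline G)$ in place of $\alpha(G)$. Abiad, Coutinho, Juliano and Reijnders \cite{ACJR} expressed the energy as a semidefinite program (SDP) and replaced $\chi(\overline G)$ by its fractional version $\chi_f(\overline G)$. They also obtained the bound with the ratio bound for regular graphs, and with Schrijver's number $\vartheta^-(G)$ for highly regular graphs. Coutinho and Higino \cite{CH} extended the last result to all graphs. Each of these parameters is at least $\alpha(G)$, so all of these bounds are contained in the following theorem, which settled the conjecture.

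\begin{theorem}[Kumar and Pragada \cite{KP}]\label{thm:KP}
Every $n$-vertex graph satisfies $\frac12\E(G)\ge n-\alpha(G)$.
\end{theorem}

We call the difference between the two sides the \emph{excess} of $G$:
\[
\exc(G)=\frac12\E(G)-n+\alpha(G).
\]
The graphs of excess zero are known. Let $H_s(a,b)$ consist of two complete $s$-partite graphs, with parts of size $a$ and of size $b$ respectively, in which corresponding parts are completely joined.

\begin{theorem}[Mojallal \cite{Mojallal}]\label{thm:Moj}
We have $\exc(G)=0$ if and only if each component of $G$ is an isolated vertex, a balanced complete multipartite graph with at least two parts, or a graph $H_s(a,b)$ with $s\ge3$.
\end{theorem}

Samanta, Deepshikha and Das \cite{SDD} extended both theorems to signed graphs. These results give no lower bound on a positive excess, and a positive excess can be arbitrarily small, as for two large cliques joined by an edge. In this paper we improve Theorem \ref{thm:KP} by a term that measures the distance from $G$ to the following class.

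\begin{definition}
Take a disjoint union of cliques, add a matching whose edges join different cliques, and replace each vertex by a nonempty independent set and each edge by a complete bipartite graph. Let $\M$ be the class of graphs obtained in this way, including the graph with no vertices. Put
\[
\psi(G)=\min\{|D| : D\subseteq V,\ G-D\in\M\}.
\]
\end{definition}

Our main result holds with no assumption on the graph.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every $n$-vertex graph satisfies
\[
\frac12\E(G)\ge n-\alpha(G)+c\,\psi(G).
\]
One may take $c=10^{-50}$.
\end{theorem}

We have not tried to optimize $c$. The graphs in $\M$ are perfect, so every graph can be made perfect by deleting $O(\exc(G))$ vertices. This gives bounds in terms of classical parameters.

\begin{corollary}\label{cor:main}
Let $G$ be an $n$-vertex graph, and write $\alpha=\alpha(G)$ and $\omega=\omega(G)$. Then
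\[
\frac12\E(G)\ge n-\alpha+c\,\max\left\{\chi(\overline G)-\alpha,\ \chi(G)-\omega,\ n-\alpha\omega\right\}.
\]
\end{corollary}

The bounds in \cite{ACJR,CH,Hoffman} have the form $n-\beta(G)$ for a relaxation $\beta$ of $\alpha$, and they weaken as $\beta-\alpha$ grows. By Corollary \ref{cor:main}, for each $\beta\in\{\vartheta^-(G),\chi_f(\overline G),\chi(\overline G)\}$ we have $\frac12\E(G)\ge n-\alpha+c(\beta-\alpha)$. The gap of the relaxation thus enters with a positive sign.

Apart from the value of $c$, Theorem \ref{thm:main} is best possible. The union of $k$ disjoint $5$-cycles has $\psi=k$ and excess $(\sqrt5-2)k$, so the dependence on $\psi$ cannot be superlinear. Our next result shows that the class is also the right one.

\begin{theorem}\label{thm:optimal}
A graph belongs to $\M$ if and only if it is an induced subgraph of graphs of arbitrarily small excess. Consequently, a class closed under taking induced subgraphs can replace $\M$ in Theorem \ref{thm:main}, with some positive constant, if and only if it contains $\M$.
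\end{theorem}

In particular, $\M$ cannot be replaced by the graphs of Theorem \ref{thm:Moj} and their induced subgraphs. The obstruction comes only from large cliques.

\begin{theorem}\label{thm:bounded}
For every $r$ there is a constant $C_r$ such that any graph $G$ with $\omega(G)\le r$ can be turned into a graph of excess zero by deleting at most $C_r\exc(G)$ vertices.
\end{theorem}

Several of our tools come from earlier work. We use the SDP of \cite{ACJR} and the Schur complement argument of \cite{KP}. In the case of equality, Mojallal \cite{Mojallal} found the two types of edges that appear below, and related them to weighted bipartite matchings. The description by rows and columns, and a rank-one shift like the one in Lemma \ref{lem:low}, occur for the equality case in \cite{SDD}. The new step is to extract an exact structure from inequalities that are only nearly tight on average, uniformly in the order and the degrees of $G$. We do this by following the entries of the positive part of $A$ modulo $1$. Structure theorems of a different kind, for matrices of small trace norm and for graphs with small maximum cut, appear in \cite{BHT,JMTZ}.

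Section \ref{sec:sdp} contains the deletion inequalities. Section \ref{sec:grids} treats the class $\M$. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:main}, and Theorems \ref{thm:optimal} and \ref{thm:bounded} in Section \ref{sec:equality}. Section \ref{sec:concl} lists what remains open.

\section{SDP formulation and deletion inequalities}\label{sec:sdp}

We use the pair of programs from \cite[Section 2]{ACJR}:
\begin{equation}\label{eq:sdp}
\frac12\E(G)=\max\{\langle A,X\rangle : I\succcurlyeq X\succcurlyeq0\}=\min\{\tr Y : Y\succcurlyeq0,\ Y\succcurlyeq A\}.
\end{equation}
Taking $X$ block diagonal gives Hoffman's inequality \cite{Hoffman}: if $S_1,\dots,S_t$ are disjoint subsets of $V$, then
\begin{equation}\label{eq:hoffman}
\E(G)\ge\sum_i\E(G[S_i]).
\end{equation}

Write $A=P-Q$ with $P,Q\succcurlyeq0$ and $PQ=0$. Let $a_v$ and $b_v$ be the columns of $P^{1/2}$ and $Q^{1/2}$ indexed by $v$, so that $P_{uv}=\langle a_u,a_v\rangle$ and $Q_{uv}=\langle b_u,b_v\rangle$. Since $A$ has zero diagonal, we may put
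\[
p_v=P_{vv}=Q_{vv},\qquad\text{and then}\qquad \sum_v p_v=\frac12\E(G).
\]
The number $2p_v$ is the \emph{vertex energy} of $v$ \cite{AFJ}. We denote by $d_v$ the degree of $v$, and by $N(v)$ and $N[v]$ its open and closed neighborhoods. From $(PQ)_{vv}=0$ we get
\begin{equation}\label{eq:orth}
\sum_{u\notin N(v)}P_{uv}^2=-\sum_{u\sim v}P_{uv}Q_{uv},
\end{equation}
where the sum on the left includes $u=v$.

Two vertices are \emph{twins} if they have the same open neighborhood. If $u$ and $v$ are twins, then $e_u-e_v\in\ker A$, and hence $a_u=a_v$ and $b_u=b_v$.

For the rest of this section $G$ has no isolated vertices. Let $uv$ be an edge and let $s=\sqrt{p_up_v}$. Then $P_{uv}-Q_{uv}=1$ and $|P_{uv}|,|Q_{uv}|\le s$, so $s>0$. Define
\[
g(v,u)=p_u-\frac{P_{uv}Q_{uv}}{p_v}-1,\qquad \sigma_{uv}=\frac{(s-P_{uv})(s+Q_{uv})}{s}\ge0 .
\]
Expanding the product shows that $1+\sigma_{uv}=(s^2-P_{uv}Q_{uv})/s$. Therefore
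\begin{equation}\label{eq:g}
1+g(v,u)=\sqrt{\frac{p_u}{p_v}}\,(1+\sigma_{uv}),\qquad\text{and so}\qquad g(v,u)+g(u,v)\ge0 .
\end{equation}

The second inequality of the next lemma is the estimate of Kumar and Pragada \cite[Section 2]{KP}, before summation over $v$.

\begin{lemma}\label{lem:deletion}
For every vertex $v$,
\[
\exc(G)-\exc(G-v)\ge p_v-1,\qquad \exc(G)-\exc(G-N[v])\ge\sum_{u\sim v}g(v,u).
\]
\end{lemma}

\begin{proof}
The matrix $P[V\setminus\{v\}]$ is feasible for the minimization in \eqref{eq:sdp} for $G-v$. Hence $\frac12\E(G)-\frac12\E(G-v)\ge p_v$. As $\alpha(G)\ge\alpha(G-v)$, the first inequality follows.

Let $S=V\setminus N[v]$ and $x=(P_{uv})_{u\in S}=(Q_{uv})_{u\in S}$. The matrices
\[
Y=P[S]-\frac{xx^T}{p_v}\qquad\text{and}\qquad Y-A[S]=Q[S]-\frac{xx^T}{p_v}
\]
are Schur complements in positive semidefinite matrices, so they are positive semidefinite. By \eqref{eq:sdp} and \eqref{eq:orth},
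\[
\frac12\E(G)-\frac12\E(G[S])\ge\tr P-\tr Y=\sum_{u\sim v}p_u+\frac1{p_v}\sum_{u\notin N(v)}P_{uv}^2=d_v+\sum_{u\sim v}g(v,u).
\]
It remains to use $|S|=n-d_v-1$ and $\alpha(G)\ge\alpha(G[S])+1$.
\end{proof}

We define the \emph{length} of an edge $uv$ to be
\[
\ell_{uv}=\min\{\|a_u-a_v\|,\ \|b_u+b_v\|\}.
\]
Its \emph{sign} $\varepsilon_{uv}$ is $1$ if the first term attains the minimum, and $-1$ otherwise. With $s=\sqrt{p_up_v}$ we have
\begin{equation}\label{eq:length}
\begin{split}
\ell_{uv}^2&=p_u+p_v-2\max\{P_{uv},-Q_{uv}\}\\
&=(\sqrt{p_u}-\sqrt{p_v})^2+2\min\{s-P_{uv},\,s+Q_{uv}\}\\
&\le(\sqrt{p_u}-\sqrt{p_v})^2+2\sqrt{s\,\sigma_{uv}}.
\end{split}
\end{equation}
Let $\dz{x}$ be the distance from the real number $x$ to the nearest integer. Modulo $1$ and up to sign, the entries of $P$ change little along a short edge.

\begin{lemma}\label{lem:mod}
For every edge $uv$ and every vertex $z$,
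\[
\dz{P_{zu}-\varepsilon_{uv}P_{zv}}\le\sqrt{p_z}\,\ell_{uv}.
\]
\end{lemma}

\begin{proof}
If $\varepsilon_{uv}=1$, apply the Cauchy--Schwarz inequality to $\langle a_z,a_u-a_v\rangle$. Otherwise apply it to $\langle b_z,b_u+b_v\rangle=Q_{zu}+Q_{zv}$, and use that $P-Q$ is an integer matrix.
\end{proof}

\section{Grids and weighted matchings}\label{sec:grids}

A \emph{grid} for a graph is a pair of partitions of its vertex set, into \emph{rows} and into \emph{columns}, with two properties:
\begin{itemize}
\item two vertices are adjacent if and only if they share a row or a column, but not both;
\item every column meets at most two rows.
\end{itemize}
A \emph{line} is a row or a column, and a \emph{cell} is a nonempty intersection of a row and a column.

A graph belongs to $\M$ exactly when it has a grid. The cells are the independent sets in the definition of $\M$, the rows correspond to the cliques, and the columns with two cells correspond to the matching edges. It follows that $\M$ is closed under taking induced subgraphs, taking disjoint unions, and adding a twin of a vertex.

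Given a grid for $G$, form the bipartite graph whose vertices are the lines and whose edges are the cells, each weighted by its size. A set is independent in $G$ if and only if the cells it meets form a matching. Thus $\alpha(G)$ is the maximum weight of a matching. By Egerv\'ary's theorem \cite[Chapter 17]{Schrijver}, there are nonnegative integers $\pi(B)$, one for each line $B$, such that
\begin{equation}\label{eq:egervary}
\sum_B\pi(B)=\alpha(G),\qquad \pi(R)+\pi(C)\ge|R\cap C|\quad\text{for all rows $R$ and columns $C$}.
\end{equation}

\begin{lemma}\label{lem:perfect}
Every $G\in\M$ is perfect and satisfies $\exc(G)\ge0$.
\end{lemma}

\begin{proof}
A subset of a line with at most one vertex in each cell is a clique. By \eqref{eq:egervary}, we can choose $\pi(B)$ such cliques in each line $B$ so that together they cover $V$. Hence $\chi(\overline G)=\alpha(G)$. The same holds for every induced subgraph, so $G$ is perfect by the perfect graph theorem \cite{Lovasz}. Finally, apply \eqref{eq:hoffman} to a partition into $\alpha(G)$ cliques and use $\E(K_k)=2(k-1)$.
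\end{proof}

We will produce grids by rounding Gram matrices.

\begin{lemma}\label{lem:round}
Let $U\subseteq V$, and let $a'_u,b'_u$ $(u\in U)$ be vectors with squared norms in $[0.99,1.01]$. Suppose that, for all $u,v\in U$,
\[
\langle a'_u,a'_v\rangle-\langle b'_u,b'_v\rangle=A_{uv}\qquad\text{and}\qquad\dz{\langle a'_u,a'_v\rangle}\le\frac15 .
\]
Let $\hat P_{uv}$ and $\hat Q_{uv}$ be the integers nearest to $\langle a'_u,a'_v\rangle$ and $\langle b'_u,b'_v\rangle$. Then $G[U]$ has a grid in which $u,v$ share a row exactly when $\hat P_{uv}\ne0$, and share a column exactly when $\hat Q_{uv}\ne0$.
\end{lemma}

\begin{proof}
The matrices $\hat P$ and $\hat Q$ have entries in $\{0,\pm1\}$ and unit diagonal, and $\hat P-\hat Q=A[U]$. We claim that $\hat P_{uw}=\hat P_{uv}\hat P_{vw}$ whenever the right side is nonzero. Replacing $a'_u$ or $a'_w$ by its negative, we may assume that both factors are $1$. Then $\langle a'_u+a'_w,a'_v\rangle\ge8/5$, so
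\[
\|a'_u+a'_w\|^2\ge\frac{(8/5)^2}{1.01}>2.5 .
\]
This gives $\langle a'_u,a'_w\rangle>0.24$, and hence $\hat P_{uw}=1$. The same argument applies to $\hat Q$. So both relations in the statement are equivalence relations.

If $u,v$ share exactly one line, then $A_{uv}$ is odd, and otherwise it is even. This is the required adjacency rule. Three vertices of one column lying in three different rows would have $\hat Q_{uv}=\hat Q_{vw}=\hat Q_{uw}=-1$, contrary to the claim.
\end{proof}

The next lemma removes a clique from a part of $G$ that has a grid and few outside neighbors. No inequality in it has an error term. For $U\subseteq V$, let $\partial U$ be the set of vertices outside $U$ that have a neighbor in $U$.

\begin{lemma}\label{lem:clique}
Suppose that $G[U]$ has a grid whose cells are twin classes of $G$, and that some cell has more than $4|\partial U|$ vertices. Then there is a nonempty clique $K$ such that
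\[
\exc(G-K)\le\exc(G)\qquad\text{and}\qquad\psi(G-K)\ge\psi(G).
\]
\end{lemma}

\begin{proof}
Let $z=|\partial U|$, and let $\pi$ satisfy \eqref{eq:egervary} for $G[U]$. One of the two lines through a largest cell, say $B$, has $\pi(B)>2z$. Call a cell \emph{heavy} if it lies in $B$ and has at least $\pi(B)-z$ vertices. Each heavy cell has more than $z$ vertices. Let $K$ consist of one vertex from each heavy cell, so that $K$ is a clique.

We show that every maximum independent set $S$ of $G$ meets $K$. Replacing $S\cap(U\cup\partial U)$ by a maximum independent set of $G[U]$ gives an independent set, so
\begin{equation}\label{eq:S}
|S\cap U|\ge\alpha(G[U])-z .
\end{equation}
The cells that meet $S$ form a matching. By \eqref{eq:egervary}, those not in $B$ have total size at most $\alpha(G[U])-\pi(B)$. If $S$ met no heavy cell, it would have fewer than $\pi(B)-z$ vertices in $B$, contradicting \eqref{eq:S}. So $S$ meets a heavy cell. As this cell is a twin class and $S$ is maximum, $S$ contains the whole cell, and therefore meets $K$.

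Thus $K\ne\emptyset$ and $\alpha(G-K)\le\alpha(G)-1$. Also $\frac12\E(G)\ge\frac12\E(G-K)+|K|-1$ by \eqref{eq:hoffman}. Together these give $\exc(G-K)\le\exc(G)$.

Now choose $D\subseteq V\setminus K$ with $|D|=\psi(G-K)$ and $G-K-D\in\M$. If every heavy cell has a vertex outside $K\cup D$, then $G-D$ arises from $G-K-D$ by adding twins, and so $\psi(G)\le|D|$. Otherwise $D$ contains all but one vertex of some heavy cell, so $|D\cap U|\ge z$. In this case $D'=(D\setminus U)\cup\partial U$ has size at most $|D|$. The graph $G-D'$ is the disjoint union of $G[U]$ and an induced subgraph of $G-K-D$. Hence $G-D'\in\M$, and again $\psi(G)\le|D|$.
\end{proof}

\section{Vertex energies and nearly tight graphs}\label{sec:main}

Fix $c=10^{-50}$. A minimal counterexample to Theorem \ref{thm:main} will turn out to have the following property.

\begin{definition}
A graph with at least one vertex is \emph{nearly tight} if it has no isolated vertices and every vertex $v$ satisfies
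\begin{equation}\label{eq:tight}
p_v\le1+c\qquad\text{and}\qquad\sum_{u\sim v}g(v,u)\le c\,d_v .
\end{equation}
\end{definition}

We distinguish two cases according to the smallest vertex energy. If it is close to $2$, then $P$ is close to an integer matrix and the whole graph has a grid.

\begin{lemma}\label{lem:high}
Let $G$ be nearly tight, and suppose that $p_v\ge1-\frac1{400}$ for every $v$. Then $G\in\M$.
\end{lemma}

\begin{proof}
Put $\rho_{uv}=\dz{P_{uv}}$. By Lemma \ref{lem:round}, applied to the vectors $a_u,b_u$ with $U=V$, it suffices to show that $\rho_{uv}\le\frac15$ for all $u,v$.

For an edge $uv$, let $t=\min\{P_{uv},1-P_{uv}\}$ and $h_{uv}=-P_{uv}Q_{uv}=t(1-t)$. Both $P_{uv}$ and $1-P_{uv}=-Q_{uv}$ are at most $1+c$, so $-c\le t\le\frac12$ and $\rho_{uv}=|t|$. On this interval we have $t^2\le t(1-t)+2c$ and $t\le2t(1-t)+2c$. Moreover $\ell_{uv}^2\le2t+2c$ by the first line of \eqref{eq:length}. Hence
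\begin{equation}\label{eq:edgebounds}
\rho_{uv}^2\le h_{uv}+2c,\qquad \ell_{uv}^2\le4h_{uv}+6c .
\end{equation}
Since $g(v,u)=p_u-1+h_{uv}/p_v$, condition \eqref{eq:tight} gives
\[
\sum_{u\sim v}h_{uv}\le(1+c)\left(c+\frac1{400}\right)d_v\le\frac{d_v}{399}.
\]
For $u\notin N(v)$ we use $\rho_{uv}\le|P_{uv}|$ and \eqref{eq:orth}, and for $u\sim v$ we use \eqref{eq:edgebounds}. This yields, for every $v$,
\begin{equation}\label{eq:l2}
\sum_{u\in V}\rho_{uv}^2\le\left(\frac2{399}+2c\right)d_v\le\frac{d_v}{196},\qquad (1+c)\sum_{u\sim v}\ell_{uv}^2\le\frac{d_v}{81}.
\end{equation}

Take any two vertices $z$ and $v$, possibly equal, named so that $d_z\le d_v$. By Lemma \ref{lem:mod}, each $u\sim v$ satisfies $\rho_{zv}\le\rho_{zu}+\sqrt{1+c}\,\ell_{uv}$. Average over $u\in N(v)$ and apply the Cauchy--Schwarz inequality. Using the first bound of \eqref{eq:l2} at $z$ and the second at $v$, we obtain
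\[
\rho_{zv}\le\Bigl(\frac1{d_v}\sum_{u\in V}\rho_{zu}^2\Bigr)^{1/2}+\Bigl(\frac{1+c}{d_v}\sum_{u\sim v}\ell_{uv}^2\Bigr)^{1/2}\le\frac1{14}+\frac19<\frac15.\qedhere
\]
\end{proof}

In the other case we find a grid only near a vertex of least energy. It has a bounded number of cells, which allows us to control its boundary.

\begin{lemma}\label{lem:low}
Let $G$ be nearly tight, and suppose that $\min_vp_v<1-\frac1{400}$. Then some $U\subseteq V$ satisfies the hypotheses of Lemma \ref{lem:clique}.
\end{lemma}

\begin{proof}
Let $v$ minimize $p_v$, and put $p=p_v$ and $q=1-p>\frac1{400}$. Set
\[
L=2000,\qquad\kappa=10^{-35},\qquad\eta=10^{-31},\qquad\delta=10^{-4}.
\]
A step from $z$ to a neighbor $u$ is \emph{cheap} if $g(z,u)\le\kappa$. This depends only on the twin classes of $z$ and $u$. Let $W_j$ be the union of the twin classes that can be reached from $v$ by at most $j$ cheap steps, and let $W=W_L$.

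\medskip\noindent\emph{Step 1: cheap walks are short.}
Let $v=z_0,\dots,z_j$ be a walk of $j\le L$ cheap steps. Multiplying the identities \eqref{eq:g} along the walk gives, for each $i\le j$,
\[
\sqrt{\frac{p_{z_i}}{p}}\ \prod_{k=1}^{i}\left(1+\sigma_{z_{k-1}z_k}\right)\le(1+\kappa)^L\le1+\eta .
\]
Every factor on the left is at least $1$, by the choice of $v$. Hence all edges of the walk have $\sigma\le\eta$, and all its vertices $z$ satisfy
\[
\sqrt p\le\sqrt{p_z}\le\sqrt p+\eta,\qquad p\le p_z\le p+3\eta<1 .
\]
By \eqref{eq:length}, each edge of the walk has $\ell^2\le\eta^2+2\sqrt\eta<10^{-15}$. The total length of the walk is therefore less than $\delta$.

\medskip\noindent\emph{Step 2: $G[W]$ has a grid.}
For each twin class in $W$, fix one such walk ending in it. For every $z$ in the class, let $\zeta_z\in\{\pm1\}$ be the product of the signs of the edges of this walk. Let $y,z\in W$. Applying Lemma \ref{lem:mod} along the walks for $z$ and for $y$, we get
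\[
\dz{P_{yz}-\zeta_zP_{yv}}\le\delta,\qquad\dz{P_{vy}-\zeta_yp}\le\delta .
\]
Since $p\equiv-q\pmod 1$, it follows that
\begin{equation}\label{eq:shift}
\dz{P_{yz}+\zeta_y\zeta_zq}\le2\delta .
\end{equation}
Add one coordinate to our vectors by setting
\[
a'_z=(a_z,\zeta_z\sqrt q),\qquad b'_z=(b_z,\zeta_z\sqrt q)\qquad(z\in W).
\]
Their squared norms lie in $[1,1+3\eta]$, and $\langle a'_y,a'_z\rangle-\langle b'_y,b'_z\rangle=A_{yz}$. By \eqref{eq:shift}, all these inner products are within $2\delta$ of an integer. Lemma \ref{lem:round} now provides a grid for $G[W]$.

\medskip\noindent\emph{Step 3: the cells are twin classes of $G$.}
Twins have the same vectors $a'$ and $b'$, so they lie in the same cell. Conversely, let $y,z$ lie in the same cell. Then $A_{yz}=0$, so $\langle a'_y,a'_z\rangle=\langle b'_y,b'_z\rangle$, and this number is within $2\delta$ of some $\theta\in\{\pm1\}$. Thus $\|a_y-\theta a_z\|^2$ and $\|b_y-\theta b_z\|^2$ are both at most $6\eta+4\delta\le5\delta$. For every $u\in V$,
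\[
|A_{uy}-\theta A_{uz}|=\bigl|\langle a_u,a_y-\theta a_z\rangle-\langle b_u,b_y-\theta b_z\rangle\bigr|\le2\sqrt{5\delta(1+c)}<1 .
\]
Hence $A_{uy}=\theta A_{uz}$ for all $u$. As $z$ has a neighbor, $\theta=1$, and so $y$ and $z$ are twins.

\medskip\noindent\emph{Step 4: no cheap step leaves $W$.}
Let $T$ contain one vertex from each column. For distinct $y,z\in T$ we have $|\langle b'_y,b'_z\rangle|\le2\delta$, and therefore $\zeta_y\zeta_zQ_{yz}\le-q+2\delta\le-\frac1{500}$. Consequently
\[
0\le\Bigl\|\sum_{z\in T}\zeta_zb_z\Bigr\|^2\le|T|-\frac{|T|(|T|-1)}{500},
\]
which gives $|T|\le501$. Each column has at most two cells, so $W$ consists of at most $1002$ twin classes. The chain $W_0\subseteq W_1\subseteq\dots\subseteq W_L$ thus has $W_j=W_{j+1}$ for some $j<L$. Then no cheap step leaves $W_j$, and $W=W_j$.

\medskip\noindent\emph{Step 5: the boundary.}
Let $m$ be the size of a largest cell, so that $|W|\le Lm$. Let $f$ be the number of edges with exactly one end in $W$. Sum the second inequality of \eqref{eq:tight} over all vertices of $W$. On the left, each edge inside $W$ contributes a nonnegative amount by \eqref{eq:g}, and each edge leaving $W$ contributes more than $\kappa$ by Step 4. Hence $\kappa f\le c(|W|^2+f)$, and
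\[
f\le\frac{2c}{\kappa}L^2m^2 .
\]
Let $U$ be the union of the cells with at least $m/(10L)$ vertices. Then $|W\setminus U|\le m/10$. A vertex of $\partial U\setminus W$ is adjacent to a whole cell of $U$, so it is incident with at least $m/(10L)$ of the $f$ edges. The number of such vertices is at most $20cL^3m/\kappa<m/10$. Thus $|\partial U|<m/5$. As $U$ contains a cell of size $m$ and inherits the grid of $W$, it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\exc(G)<c\,\psi(G)$, and that $G$ has the fewest vertices among such graphs. By Lemma \ref{lem:perfect}, $G\notin\M$. Deleting an isolated vertex changes neither $\exc$ nor $\psi$, so $G$ has no isolated vertices. By minimality, every proper induced subgraph $G'$ satisfies
\begin{equation}\label{eq:minimal}
\exc(G)-\exc(G')<c\left(\psi(G)-\psi(G')\right).
\end{equation}

Let $v$ be a vertex. Clearly $\psi(G)\le\psi(G-v)+1$. Also $\psi(G)\le\psi(G-N[v])+d_v$, because $v$ is isolated in $G-N(v)$. Comparing \eqref{eq:minimal} with Lemma \ref{lem:deletion} gives both inequalities in \eqref{eq:tight}. So $G$ is nearly tight.

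Since $G\notin\M$, Lemma \ref{lem:high} shows that $\min_vp_v<1-\frac1{400}$. Lemmas \ref{lem:low} and \ref{lem:clique} then give a nonempty clique $K$ with $\exc(G-K)\le\exc(G)$ and $\psi(G-K)\ge\psi(G)$. This contradicts \eqref{eq:minimal} for $G'=G-K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $G-D\in\M$ with $|D|=\psi(G)$. By Lemma \ref{lem:perfect}, $G-D$ can be covered by at most $\alpha$ cliques and colored with at most $\omega$ colors. Treating the vertices of $D$ one at a time gives $\chi(\overline G)\le\alpha+|D|$ and $\chi(G)\le\omega+|D|$. The clique cover of $G-D$ also shows that $n-|D|\le\alpha\omega$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Large cliques and the equality graphs}\label{sec:equality}

We first show that a matching between large cliques has almost no effect on the excess.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
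If $H$ is an induced subgraph of a graph $G$ with $\exc(G)<c$, then $\psi(G)=0$ by Theorem \ref{thm:main}, and so $H\in\M$.

Conversely, let $H\in\M$ arise from $k$ cliques and a matching with $m$ edges, using independent sets of size at most $t$. For large $r\ge4m+4$, enlarge each of the cliques to $r$ vertices and keep the matching. Call the resulting graph $G_r$, and let $A$ be its adjacency matrix. Every clique has an unmatched vertex, so $\alpha(G_r)=k$.

Let $A_0$ be the adjacency matrix of the matching. Then $I-A_0\succcurlyeq0$, and $A+I-A_0$ is block diagonal with $k$ all-ones blocks. Hence $A$ has at most $k$ positive eigenvalues. Let $x_u=1+2/r$ for matched vertices and $x_u=1$ for the others. If $u$ is unmatched, then $(Ax)_u\le r-1+4m/r$. If $u$ is matched, then
\[
(Ax)_u\le r+\frac{4m+2}{r}\le(r-1)\Bigl(1+\frac2r\Bigr).
\]
So $Ax\le(r-1+4m/r)x$ entrywise, which gives $\lambda_1\le r-1+4m/r$. Therefore $\exc(G_r)\le4km/r$.

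Replace each vertex of $G_r$ by $t$ twins. This multiplies the order, the independence number and the energy by $t$. The new graph contains $H$ as an induced subgraph and has excess at most $4kmt/r$, which tends to $0$.

Finally, suppose that Theorem \ref{thm:main} holds with a constant $c'>0$ for a class closed under induced subgraphs. This class contains all graphs of excess less than $c'$, and hence contains $\M$. The converse is immediate.
\end{proof}

For Theorem \ref{thm:bounded} we need to know that, in a graph with $\chi(\overline G)=\alpha(G)$, equality can be tested on three cliques at a time.

\begin{lemma}\label{lem:local}
Let the vertices of $G$ be partitioned into cliques $S_1,\dots,S_k$, where $k=\alpha(G)$. If every union of at most three of these cliques induces a graph of excess zero, then $\exc(G)=0$.
\end{lemma}

\begin{proof}
Let $X$ be the orthogonal projector onto the span of the indicator vectors of the $S_i$. Then $\langle A,X\rangle=n-k$. Since $\langle A,X\rangle=\langle P,X\rangle-\langle Q,X\rangle$, we have $\exc(G)=0$ exactly when $XP=P$ and $XQ=0$. Equivalently:
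\begin{itemize}
\item[$(*)$] $A$ commutes with $X$, is positive semidefinite on the range of $X$, and is negative semidefinite on its kernel.
\end{itemize}
A maximum independent set meets every $S_i$, so a union of $j$ of the cliques has independence number $j$. Hence $(*)$ holds for each union of at most three cliques.

Call two of the cliques \emph{linked} if some edge joins them. Their union is then connected, with independence number $2$ and excess zero. By Theorem \ref{thm:Moj}, it is $K_{2,\dots,2}$ with $s\ge2$ parts, or $H_s(1,1)$. Both graphs have $2s$ vertices and clique number $s$, and they are regular of degree $2s-2$ and $s$ respectively. So linked cliques have the same size $s\ge2$, and the corresponding block of $A$ is $J-\Pi$ or $\Pi$, where $\Pi$ is a permutation matrix and $J$ is the all-ones matrix. In particular, $A$ commutes with $X$.

The kernel of $X$ is the direct sum of the spaces of sum-zero vectors on the $S_i$. On it, $-A$ has blocks $O_{ij}$ with $O_{ii}=I$. For $i\ne j$, the block $O_{ij}$ is orthogonal if $S_i$ and $S_j$ are linked, and zero otherwise. Suppose that $S_j$ is linked to both $S_i$ and $S_l$. By $(*)$ for these three cliques, the blocks among them can be written as $O_{xy}=T_x^TT_y$ with isometries $T_i,T_j,T_l$. As $O_{jl}$ is orthogonal, $T_l=T_jO_{jl}$, and hence $O_{il}=O_{ij}O_{jl}\ne0$. Thus, within each component of $G$, any two cliques are linked. If $S_1$ is one of them, then $O_{ij}=O_{1i}^TO_{1j}$ throughout that component. So $-A$ is positive semidefinite on the kernel of $X$.

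Consider now the range of $X$, with the normalized indicator vectors as a basis. An isolated clique contributes a nonnegative eigenvalue. In any other component, $A$ acts by a matrix with diagonal entries $s-1$ and all remaining entries in $\{1,s-1\}$. Its principal submatrices of order at most three are positive semidefinite. Therefore, if its $ij$ and $jl$ entries equal $s-1$, then so does its $il$ entry. The matrix thus has the form $J+(s-2)F$, where $F$ is the $0/1$ matrix of an equivalence relation, and so it is positive semidefinite. This proves $(*)$ for $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
By Theorem \ref{thm:main}, there is a set $D$ with $|D|\le\exc(G)/c$ and $G_1=G-D\in\M$. Deleting vertices increases neither the energy nor the independence number, so $\exc(G_1)\le\exc(G)+|D|$. Partition $G_1$ into $\alpha(G_1)$ cliques. Each has at most $r$ vertices.

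Choose a maximal family $F_1,\dots,F_t$ of disjoint induced subgraphs of positive excess, each of which is a union of at most three of these cliques. Let $F_0$ be the subgraph induced by the remaining cliques. The independence number of each $F_i$ equals its number of cliques. Hence $\exc(F_0)=0$ by Lemma \ref{lem:local}, and \eqref{eq:hoffman} gives
\[
\exc(G_1)\ge\sum_{i=1}^t\exc(F_i)\ge t\,\gamma_r ,
\]
where $\gamma_r$ is the least positive excess among the finitely many graphs with at most $3r$ vertices. We obtain $F_0$ from $G$ by deleting at most
\[
|D|+3rt\le\left(\frac1c+\frac{3r}{\gamma_r}\Bigl(1+\frac1c\Bigr)\right)\exc(G)
\]
vertices.
\end{proof}

The constant $C_r$ must grow with $r$. Indeed, two copies of $K_r$ joined by an edge have positive excess by Theorem \ref{thm:Moj}, and this excess is $O(1/r)$ by the proof of Theorem \ref{thm:optimal}.

\section{Concluding remarks}\label{sec:concl}

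We have shown that the excess in Fajtlowicz's inequality bounds, up to an absolute constant, the number of vertices that must be deleted to reach $\M$, and that $\M$ is the smallest hereditary class with this property. For bounded clique number, the same holds with the equality graphs in place of $\M$. The following questions are left open.

\begin{itemize}
\item We have not determined the best constant in Theorem \ref{thm:main}. It lies between $10^{-50}$ and $\sqrt5-2$, the upper bound coming from $C_5$. Most of the loss in our proof occurs in Lemma \ref{lem:low}. Does Corollary \ref{cor:main} hold with $c=\sqrt5-2$?

\item For the Lov\'asz number $\vartheta$, Corollary \ref{cor:main} gives $\frac12\E(G)\ge n-\alpha(G)+c(\vartheta(G)-\alpha(G))$. The $5$-cycle satisfies this with equality when $c$ is replaced by $1$. Is it true that
\[
\frac12\E(G)\ge n-2\alpha(G)+\vartheta(G)
\]
for every graph?

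\item The equality cases for signed graphs found in \cite{SDD} have grids in which a column may meet many rows. It is natural to ask for a signed version of Theorem \ref{thm:main}, with blow-ups of line graphs of bipartite graphs in place of $\M$.
\end{itemize}

\end{document}
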